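\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\tH}{\mathbb{H}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Centralizers and the Manin--Drinfeld property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a normal subgroup $\Gamma$ of $\PSL_2(\Z)$, with finite quotient $G$ and level $N$. Suppose that the differences of cusps are torsion in the Jacobian of $X_\Gamma$. We prove that $G$ then has the shape of a congruence quotient: modulo its solvable radical, it is a product of groups $\PSL_2(\F_q)$ up to bounded index, and its order is $O(N^{3+\epsilon})$. This follows from an upper bound for the centralizers of elliptic elements, valid for every regular dessin d'enfant with torsion cusps. The bound is obtained from the product formula, by estimating scattering constants and their $p$-adic counterparts along a conjugacy class. We also apply it to linear representations of Hecke groups and to random dessins.
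\end{abstract}

\maketitle

\section{Introduction}

Consider a subgroup $\Gamma$ of finite index in $\PSL_2(\Z)$ and the compact modular curve $X_\Gamma$. We say that $\Gamma$ has the \emph{Manin--Drinfeld property} if the difference of any two cusps is torsion in the Jacobian of $X_\Gamma$. Congruence subgroups have this property \cite{Ma,Dr}, and so do the groups which uniformize the Fermat curves \cite{Ro}.

There are criteria for it, due to Scholl \cite{Sc}, Murty--Ramakrishnan \cite{MR}, Burrin \cite{Bu} and Banerjee--Merel \cite{BM1}. Each asks that certain analytically defined numbers be rational or algebraic. In \cite{BM1} these are the coordinates of the Eisenstein cycles, and it is stressed there that they are hard to extract from a combinatorial description of $\Gamma$. So the criteria leave open which groups have the property. In this article we give, for normal subgroups, an obstruction which can be read off from the finite quotient group.

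Its natural setting is a Galois Belyi map $f:X\to\PP$, that is, a connected Galois covering unramified outside $0$, $1$, $\infty$. We call \emph{cusps} the poles of $f$, and we say that $f$ has the Manin--Drinfeld property if their differences are torsion. Nothing is required of the points above $0$ and $1$. For a finite group $G$, let $D(G)$ be the largest diameter of a connected undirected Cayley graph of $G$. This is $|G|^{o(1)}$ unless $G$ has a subgroup of bounded index with a large cyclic quotient (theorem \ref{BT}).

\begin{thm}\label{main}
Let $f$ be a Galois Belyi map with group $G$, which has the Manin--Drinfeld property. Let $N$ be its ramification index above $\infty$, and $e$ the larger of its ramification indices above $0$ and $1$. Let $g$ be a non-central element of $G$ which fixes a point above $0$ or $1$. Then the centralizer of $g$ satisfies
\[
|C_G(g)|\le c\,e^3\,N\,D(G)^8(\log|G|)^2,
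\]
where $c$ is an absolute constant.
\end{thm}

For a normal subgroup of $\PSL_2(\Z)$ one takes $f=j/1728$. Then $e\le 3$, and $N$ is the common width of the cusps, which we call the \emph{level}. Involutions in finite groups tend to have large centralizers, so the inequality is very restrictive. It yields the following converse to the theorem of Manin and Drinfeld, at the level of the quotient group.

\begin{thm}\label{structure}
Let $\Gamma$ be a normal subgroup of finite index of $\PSL_2(\Z)$, of level $N$, with the Manin--Drinfeld property. Let $\bar G$ be the quotient of $\PSL_2(\Z)/\Gamma$ by its largest solvable normal subgroup.

The group $\bar G$ has a normal subgroup of index at most $c'$ which is a direct product of groups $\PSL_2(\F_q)$, where $c'$ is an absolute constant. Moreover, for every $\epsilon>0$, one has $|\bar G|\le c_\epsilon N^{3+\epsilon}$, where $c_\epsilon$ depends only on $\epsilon$.
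\end{thm}

For $\Gamma(N)$, the group $\bar G$ is the product of the $\PSL_2(\F_p)$ over the primes $p\ge5$ dividing $N$. In particular the exponent $3$ cannot be lowered. The theorem shows that, with finitely many exceptions, the Manin--Drinfeld property fails for every normal subgroup whose quotient is a simple group other than a $\PSL_2(\F_q)$.

One can also imitate the definition of $\Gamma(\ell^k)$, starting from an arbitrary linear representation. Let $\Delta_m$ be the Hecke triangle group of signature $(2,m,\infty)$, so that $\Delta_3=\PSL_2(\Z)$.

\begin{thm}\label{linear}
Let $\ell$ be a prime and $\rho:\Delta_m\to\mathrm{GL}_r(\Z_\ell)$ a homomorphism. Suppose that the Lie algebra $\g$ of the closure of its image is nonzero and perfect. If the kernel of $\rho$ modulo $\ell^k$ has the Manin--Drinfeld property for every $k$, then $\dim\g=3$ and the parabolic elements have images of infinite order.
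\end{thm}

Thus the property fails in the $\ell$-adic congruence tower of every non-arithmetic Hecke group. We will also see that it fails for the regular dessin generated by two random permutations.

The method has limits. It needs the covering to be Galois, and it gives nothing when $D(G)$ is a large power of $|G|$. It does not separate $\Gamma(p)$ from the noncongruence subgroups with quotient $\PSL_2(\F_q)$ and level close to $q$. Theorem \ref{structure} uses the classification of finite simple groups, and we give no value for its constants.

\section{The combinatorics of regular dessins}\label{dessins}

The image of $\Gamma(2)$ in $\PSL_2(\Z)$ is free on $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It is the deck group of a universal covering $\theta:\tH\to\PP-\{0,1,\infty\}$. We normalize $\theta$ so that it tends to $\infty$ at the cusp $\infty$ and to $0$ at the cusp $0$.

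Let $f:X\to\PP$ be a complex Galois Belyi map, whose group $G$ acts on the left. Choose $\pi:\tH\to X$ with $f\circ\pi=\theta$. There is a surjection $\psi:\langle A,B\rangle\to G$ with $\pi(\gamma z)=\psi(\gamma)\pi(z)$. The generators $x_\infty=\psi(A)$ and $x_0=\psi(B)$ describe the regular dessin of $f$. The stabilizers of the points above $\infty$ (resp.\ $0$) are the conjugates of $\langle x_\infty\rangle$ (resp.\ $\langle x_0\rangle$).

Let $K$ be a number field over which $X$, $f$, the elements of $G$ and the points above $0$, $1$, $\infty$ are defined. Each complex embedding of $K$ gives a pair of generators $(x_\infty,x_0)$ of the same group $G$. We know little about these pairs. However, \emph{the conjugacy class of the subgroup $\langle x_0\rangle$ does not depend on the embedding}, since it consists of the stabilizers of the points above $0$. This is all that we will need to know about the Galois action on dessins.

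\section{Preliminaries and previous work}

The Manin--Drinfeld property is known to fail in particular cases. Banerjee and Merel show this for the fifth Heisenberg curve \cite{BM2}, and Tiwari for a triangular modular curve of level $11$ \cite{Ti}. Congruence subgroups are characterized by a different arithmetic property, the boundedness of denominators, by the theorem of Calegari, Dimitrov and Tang \cite{CDT}. We do not use that theorem.

The work closest to ours is that of K\"uhn \cite{Ku}, who writes the N\'eron--Tate pairing of cuspidal divisors in terms of scattering constants and of contributions from the finite places; see also \cite{BKP}. Our identity \eqref{product} is in substance the torsion case of his formula. The principle that two points cannot be too close at too many places goes back to Mumford \cite{Mu}, and the averaging of local heights is familiar from Hindry and Silverman \cite{HS}. What we add is the choice of a conjugacy class as averaging set, and estimates which are uniform at all places, including those of wild reduction.

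We will use the following consequence of the structure theorem of Breuillard and Tointon for almost flat groups.

\begin{thm}[\cite{BT}]\label{BT}
For every $\epsilon>0$ there is an integer $b$ with the following property. Every sufficiently large finite group $G$ with $D(G)\ge|G|^\epsilon$ has a subgroup of index at most $b$ with a cyclic quotient of order at least $|G|^{1/b}$.
\end{thm}

Norms, inner products and variances will always refer to probability measures. For a real function $a$ on a finite group $G$, the variance is half the mean of $\|a(\cdot\, h)-a\|^2$ over $h\in G$. The triangle inequality gives the well-known bound (cf.\ \cite{DS})
\begin{equation}\label{poincare}
\Var(a)\le D(G)^2\max_s\|a(\cdot\, s)-a\|^2,
\end{equation}
where $s$ runs through any generating set.

The next lemma is modelled on the heat kernel argument of Elkies for Green's functions \cite[Chapter VI]{La}. Let $(Y,\mu)$ be a probability space and $\sE$ a Dirichlet form on $L^2(Y,\mu)$ with $\sE(1)=0$. A \emph{density} is a nonnegative element of $L^2(Y,\mu)$ of integral $1$.

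\begin{lemma}\label{heat}
Suppose that $\Var(F)\le\Lambda\,\sE(F)$ for all $F$. Let $\rho$ and $\rho'$ be densities. Let $\varphi$ have integral $0$ and satisfy $\sE(\varphi,F)=\langle\rho-1,F\rangle$ for all $F$. Then
\[
\langle\varphi,\rho\rangle\le\Lambda\|\rho\|^2
\qquad\text{and}\qquad
\langle\varphi,\rho'\rangle\ge-\Lambda\bigl(1+\log(\|\rho\|\,\|\rho'\|)\bigr).
\]
\end{lemma}

\begin{proof}
The semigroup $(P_t)$ of $\sE$ preserves positivity, and has norm at most $\exp(-t/\Lambda)$ on the functions of integral $0$. One has $\varphi=\int_0^\infty P_t(\rho-1)\,dt$, which gives the first inequality. The number $\langle P_t(\rho-1),\rho'\rangle$ is at least $-1$ by positivity, and at least $-\exp(-t/\Lambda)\|\rho\|\,\|\rho'\|$. Integrating the better of these two bounds gives the second inequality.
\end{proof}

\section{Modular units and the product formula}\label{units}

Until the end of section \ref{proofmain} we keep the hypotheses of theorem \ref{main}, and all implied constants are absolute. Put
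\[
d=|G|,\qquad L=\log d,\qquad D=D(G),\qquad n=d/N.
\]
There are $n$ cusps, and $n\ge2$ because $G$ is not abelian.

Let $P$ be a cusp. By hypothesis there is $u_P\in K(X)^\times\otimes\Q$ with divisor $d[P]-N\sum_Q[Q]$, where $Q$ runs through all the cusps. Its norm to $\PP$ is constant, so there is a unique choice of $u_P$ such that
\begin{equation}\label{norm}
\prod_{h\in G}u_P\circ h=1.
\end{equation}
Uniqueness implies $u_{hP}\circ h=u_P$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and set
\[
\kappa_v(P,Q)=\log\bigl|(f/u_P)(Q)\bigr|_v\quad(Q\ne P),
\qquad
\kappa_v(P,P)=\log\bigl|(f^{1-n}/u_P)(P)\bigr|_v.
\]
The functions involved have order $0$ at the points where they are evaluated. One has $\kappa_v(hP,hQ)=\kappa_v(P,Q)$ for $h\in G$. With the weights $w_v=[K_v:\Q_v]/[K:\Q]$, the product formula reads, for any two cusps $P$ and $Q$,
\begin{equation}\label{product}
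\sum_v w_v\,\kappa_v(P,Q)=0.
\end{equation}

After replacing $f$ by $1-f$ if necessary, $g$ fixes a point above $0$. Let $k$ be the index of $\langle g\rangle$ in the stabilizer of that point. Set
\[
Z(P)=\{hP:\ \langle h\rangle\text{ is conjugate to }\langle g\rangle\}-\{P\}.
\]
Then $Z(hP)=hZ(P)$ for all $h\in G$, and
\begin{equation}\label{sizeZ}
|Z(P)|\le\frac ek\cdot\frac{d}{|C_G(g)|}.
\end{equation}
We will sum \eqref{product} over $Q\in Z(P)$. At every archimedean place $Z(P)$ contains neighbours of $P$, which contribute a large positive term. No $\kappa_v(P,Q)$ is very negative, so this term can be cancelled only if $Z(P)$ is large.

\section{Scattering constants}

Let $v$ be archimedean, and view $X$ as a Riemann surface through $v$. The numbers $\kappa_v(P,Q)$ play the role of the scattering constants of \cite{Ku,BM1}. We estimate them by potential theory rather than through their Dirichlet series.

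\begin{prop}\label{arch}
One has $\kappa_v(P,P)\le c_1nD^2$ and
\[
\sum_{Q\in Z(P)}\kappa_v(P,Q)\ge c_2\,\frac n{k^2}-c_1|Z(P)|\,D^2L,
\]
with absolute constants $c_1,c_2>0$.
\end{prop}

\begin{proof}
We use the notation of section \ref{dessins} for the embedding $v$. By equivariance we may assume that $P$ is the image of the cusp $\infty$ of $\tH$. The set $\{|f|>1\}$ is a disjoint union of discs, one around each cusp, with coordinate $f^{-1/N}$. For $r>1$, fix an arc $\alpha_r$ in the $A$-stable component of $\{|\theta|>1\}$ which $\theta$ maps once around the circle of radius $r$. The $d$ arcs $h\pi(\alpha_r)$, for $h\in G$, tile the $n$ circles which make up $\{|f|=r\}$.

\emph{A Poincar\'e inequality.} Let $Y=\{|f|=2\}$, with the probability measure $\mu$ proportional to $d\arg f$. For $F$ on $Y$, let $\sE(F)=\frac1{2\pi d}\int_X|\nabla F|^2$, where $F$ is extended harmonically to $X-Y$. This is a Dirichlet form, with domain $H^{1/2}(Y)$.

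Fix a smoothly bounded, relatively compact domain $V\subset\tH$ containing $\alpha_2$, $A\alpha_2$ and $B\alpha_2$. Let $a(h)$ be the mean of $F$ on $h\pi(\alpha_2)$. Consider the variance of $F$ on that arc, and the numbers $|a(hx_\infty)-a(h)|^2$ and $|a(hx_0)-a(h)|^2$. By the trace and Poincar\'e inequalities on $V$, all three are $\ll\int_V|\nabla(F\circ h\circ\pi)|^2$. The mean of this integral over $h$ is $\ll\sE(F)$, because the fibres of $\theta$ in $V$ have bounded cardinality. By \eqref{poincare}, we get $\Var(F)\le\Lambda\,\sE(F)$ with $\Lambda\ll D^2$.

\emph{The diagonal term.} Set $\lambda=\log^+|f/2|-\log|u_P|$ and $\varphi=\lambda|_Y$. By \eqref{norm}, $\varphi$ has integral $0$. Let $\rho$ be $n$ times the characteristic function of the circle of $Y$ around $P$. Let $\lambda_0$ be obtained from $\lambda$ by subtracting $n\log^+|f/2|$ on the disc around $P$. Then $\lambda_0$ is harmonic off $Y$, with Laplacian $2\pi d(1-\rho)\mu$. So $\sE(\varphi,F)=\langle\rho-1,F\rangle$. By the mean value property and lemma \ref{heat},
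\[
\kappa_v(P,P)=\lambda_0(P)-(n-1)\log2\le\langle\varphi,\rho\rangle\le n\Lambda.
\]

\emph{A positive harmonic function.} On each disc of $\{|f|>2\}$ the function $\lambda$ is superharmonic. Its value at a point where $|f|=4$ is therefore at least $\langle\varphi,\rho'\rangle$, where $\rho'$ is a Poisson kernel. Such a point has relative radius $2^{-1/N}$ in its disc, so the density $\rho'$ is $\ll Nn=d$. By lemma \ref{heat}, one has $\lambda\ge-M$ on $\{|f|=4\}$, with $0\le M\ll D^2L$. Hence the harmonic function
\[
W=M+\log2-\log|u_P|
\]
is nonnegative on $\{|f|\le4\}$.

For $Q\ne P$, let $W_Q\ge0$ be the mean of $W$ on the circle $|f|=3$ around $Q$. The mean value property for $\log|f/u_P|$ gives
\begin{equation}\label{meanW}
\kappa_v(P,Q)\ge W_Q-M.
\end{equation}
On the disc $|f|\ge2$ around $P$, the function $W-(n-1)\log|f/2|$ is harmonic, and it is nonnegative on the boundary. So $W\ge(n-1)\log(3/2)\ge n/5$ on the circle $|f|=3$ around $P$.

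\emph{The neighbours of $P$.} The open set $\{|\theta|<4\}$ of $\tH$ is connected and stable under $A$ and $B$. It contains a horodisc at $0$, in which we fix a point $z_0$. For a positive harmonic function on this set, Harnack's inequality compares the values on $\alpha_3$ with the value at $z_0$, and the values on $B^k\alpha_3$ with the value at $B^kz_0$, up to absolute constants. The horodisc is a half-plane on which $B$ acts by translation, so the values at $z_0$ and $B^kz_0$ have ratio $\ll k^2$.

Apply this to $W\circ\pi\circ A^i$, which is at least $n/5$ on $\alpha_3$. We find that $W\gg n/k^2$ on each of the $N$ distinct arcs $x_\infty^ix_0^k\pi(\alpha_3)$, for $0\le i<N$. Such an arc is a fraction $1/N$ of the circle around the cusp $x_\infty^ix_0^kx_\infty^{-i}P$.

By section \ref{dessins}, $\langle x_0^k\rangle$ is conjugate to $\langle g\rangle$. If the cusp above were $P$, then $x_0^k$ would lie in $\langle x_\infty\rangle$, hence be central, and $g$ would be central. So this cusp belongs to $Z(P)$. It follows that $\sum_{Q\in Z(P)}W_Q\gg n/k^2$, and we conclude by \eqref{meanW}.
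\end{proof}

\section{The $p$-adic counterparts}

Let $v$ lie above a prime $p$. We work with Berkovich curves over the completed algebraic closure of $K_v$, with lengths measured by $\log|\cdot|_v$. Put
\[
\delta=-2\log|d|_v,\qquad\beta=(e+1)\delta.
\]

We recall the facts that we need on skeleta \cite[Theorem A]{ABBR}, \cite[\S5]{BPR}. There is a finite tree $\Sigma$ in the analytic line, containing the paths from the Gauss point $\xi$ to $0$, $1$ and $\infty$, whose inverse image $\Sigma'$ is a skeleton of $X$. The components of the complement of $\Sigma'$ are open discs, and $\Sigma'/G=\Sigma$. The map $\Sigma'\to\Sigma$ is harmonic. It sends each edge bijectively onto an edge, and multiplies its length by the order of its stabilizer. If a rational function $u$ has its divisor at the cusps, then $\log|u|$ is affine on the edges of $\Sigma'$, its outgoing slopes at each finite vertex add up to $0$, and its slope towards a cusp $Q$ is $-\mathrm{ord}_Q u$.

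The first lemma is a variant, for Galois coverings, of a theorem of Dwork and Robba \cite{DR}.

\begin{lemma}\label{split}
Let $\Omega$ be a Galois covering, possibly disconnected, of an open disc of radius $r$, with group of order dividing $d$.

{\rm(i)} If the covering is \'etale, it is trivial above every open subdisc of radius $r\exp(-\delta)$.

{\rm(ii)} Suppose that it is \'etale outside the centre, where it has ramification index $m$. Above the concentric open disc of radius $r\exp(-m\delta)$, each component contains a single point above the centre.

{\rm(iii)} In the situation of {\rm(ii)}, a component of $\Omega$ which contains a single point above the centre is an increasing union of closed discs.
\end{lemma}

\begin{proof}
(i) Above a closed subdisc, a cyclic \'etale covering of degree $p$ is given by the $p$-th root of a unit. The binomial series trivializes it once the radius is multiplied by $|p|^{p/(p-1)}\ge|p|^2$. The case of a $p$-group follows by induction.

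In general, we may exhaust by closed discs and so assume that the base is the closed unit disc. Above all but finitely many residue discs, the components of $\Omega$ are open discs. The stabilizer of such a component acts freely on its classical points. It is thus a $p$-group, since an automorphism of an open disc of order prime to $p$ has a classical fixed point.

Let $y$ be a function on $\Omega$ with $|y|\le1$, and let $\partial$ be the derivation with respect to the coordinate of the base. By the case of $p$-groups and Cauchy's inequality, $|\partial^jy/j!|\le\exp(j\delta)$ above those residue discs. Now $\partial^jy/j!$ is a function on $\Omega$, because the covering is \'etale. The coefficients of its characteristic polynomial attain their Gauss norms on all but finitely many residue discs. So the inequality holds everywhere. Taylor expansion at any point then defines a section above the open disc of radius $\exp(-\delta)$.

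(ii) Pull back by $t\mapsto t^m$ and normalize. The new covering is \'etale, and (i) applies.

(iii) The component is cyclic of degree $m$ and totally ramified. Above a concentric closed disc with coordinate $t$, Kummer theory gives it an equation $y^m=tu(t)$, with $u$ a unit. As $tu(t)$ is again a coordinate, this equation defines a closed disc.
\end{proof}

Define the \emph{depth} $\tau$ as the least real number $\ge0$ such that every component of $\{|f|>\exp(\tau)\}$ contains only one cusp. By the lemma, $\tau\le N\delta$. This bound would cost a second factor $N$ in theorem \ref{main}. The second inequality below will allow us to avoid that loss.

\begin{prop}\label{nonarch}
For $Q\ne P$, one has
\[
\kappa_v(P,Q)\ge-9D^2(\tau+\beta)(1+L).
\]
Moreover $\kappa_v(P,P)\le n(c_3D^6\beta-\tau/2)$, with $c_3$ an absolute constant.
\end{prop}

We prepare the proof. Subdivide $\Sigma$ so that $\xi$, and the point at distance $\tau$ from $\xi$ towards $\infty$, are vertices. Let $F$ be a continuous piecewise affine function on $\Sigma'$, constant near the infinite ends. Set $\sE(F)=\frac1d\int_{\Sigma'}(F')^2$. For $z\in\Sigma'$, define $F_z$ on $G$ by $F_z(h)=F(hz)$. Let $\dist(z,z')$ be the least number such that
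\[
\|F_z-F_{z'}\|\le\dist(z,z')\sqrt{\sE(F)}\qquad\text{for all }F.
\]
This is a $G$-invariant distance.

If a path from $z$ to $z'$ maps bijectively onto a segment of length $r$ of $\Sigma$, then
\begin{equation}\label{segment}
\dist(z,z')\le\sqrt r.
\end{equation}
Indeed, parametrize the $d$ translates of the path by the length in $\Sigma$. Each edge is covered as many times as the order of its stabilizer, which is also its dilation factor. So the integrals of the squared derivative of $F$ along the translates add up to at most $d\,\sE(F)$. The Cauchy--Schwarz inequality gives \eqref{segment}.

\begin{lemma}\label{generate}
Let $\Omega$ be the whole curve, or a component of the inverse image of an open disc around $\infty$. Let $H$ be its stabilizer and $z\in\Omega$ a vertex of $\Sigma'$. Suppose that any two points of $Hz$ are joined by a path in $\Omega\cap\Sigma'$ whose image stays within distance $r$ of $f(z)$. Then $H$ is generated by the elements $h\in H$ with $\dist(z,hz)\le3\sqrt r$.
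\end{lemma}

\begin{proof}
Take such a path from $z$ to $hz$. From each of its vertices $x$, lift the segment from $f(x)$ to $f(z)$. The lift ends at a point $h_xz$ with $h_x\in H$, and we take $h_x=1$ and $h_x=h$ at the two ends of the path. For consecutive vertices $x$ and $x'$, three applications of \eqref{segment} give $\dist(z,h_x^{-1}h_{x'}z)\le3\sqrt r$. The product of the $h_x^{-1}h_{x'}$ is $h$.
\end{proof}

\begin{proof}[Proof of proposition \ref{nonarch}]
\emph{A Poincar\'e inequality.} Let $Y=f^{-1}(\xi)$, with the uniform probability measure $\mu$. Consider the following open discs of the line:
\begin{itemize}
\item the disc of radius $\exp(-\tau)$ around $\infty$;
\item the discs of radius $\exp(-e\delta)$ around $0$ and $1$;
\item the discs formed by the points at distance $>\delta$ from the union of the paths from $\xi$ to $0$, $1$ and $\infty$.
\end{itemize}
By lemma \ref{split}, each component of the inverse image of one of these discs has a single boundary point. An injective path whose endpoints are outside such a component cannot enter it.

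Hence an injective path in $\Sigma'$ between two points of $Y$ stays above the ball of radius $\tau+\beta$ around $\xi$. By lemma \ref{generate} and \eqref{poincare}, one has, for $y\in Y$,
\begin{equation}\label{gap}
\Var(F|_Y)=\Var(F_y)\le\Lambda\,\sE(F),\qquad\Lambda=9D^2(\tau+\beta).
\end{equation}

\emph{The first inequality.} Set $\lambda=\log^+|f|-\log|u_P|$ on $\Sigma'$. This function is harmonic off $Y$, and its outgoing slopes at each point of $Y$ add up to $d/|Y|$. It has slope $d$ towards $P$ and is constant near the other infinite ends. Its value at $Q\ne P$ is $\kappa_v(P,Q)$. By \eqref{norm}, $\varphi=\lambda|_Y$ has integral $0$.

By harmonic extension, $\sE$ defines a Dirichlet form on $Y$. The value at $P$ of the harmonic extension of $F$ is $\langle\rho,F\rangle$ for some density $\rho$. Summation by parts gives $\sE(\varphi,F)=\langle\rho-1,F\rangle$. Every density on $Y$ has norm at most $\sqrt d$. Lemma \ref{heat}, with $\rho'$ a point mass, gives $\varphi\ge-\Lambda(1+L)$. By the minimum principle, the same bound holds for $\lambda$ everywhere.

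\emph{The second inequality.} Let $I$ be the stabilizer of $P$. Let $z$ be the boundary point of the component of $\{|f|>\exp(\tau)\}$ which contains $P$; it is fixed by $I$. We claim that, for all $F$,
\begin{equation}\label{claim}
\Bigl(F(z)-\int_YF\,d\mu\Bigr)^2\le n\,(c_3D^6\beta+\tau/2)\,\sE(F).
\end{equation}

Grant this for the moment. On the component in question the unit $f^{1-n}/u_P$ has constant absolute value, by lemma \ref{split}(iii). So $\lambda=\kappa_v(P,P)+n\log|f|$ there. Let $F$ be equal to $\lambda(z)$ on this component and to $\lambda$ elsewhere. Summation by parts gives
\[
\sE(F)=F(z)-\int_YF\,d\mu=\kappa_v(P,P)+n\tau.
\]
With \eqref{claim}, this is the desired inequality.

It remains to prove the claim. By \eqref{segment}, there is $y\in Y$ with $\dist(z,y)\le\sqrt\tau$. By \eqref{gap}, every density $\sigma$ on $G$ therefore satisfies
\begin{equation}\label{spread}
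\Bigl|\langle F_z,\sigma\rangle-\int_YF\,d\mu\Bigr|\le4D\,\|\sigma\|\sqrt{(\tau+\beta)\,\sE(F)}.
\end{equation}
Note that $F(z)=\langle F_z,n1_I\rangle$ and $\|n1_I\|^2=n$. Put $\nu=64D^2$. If $\tau\le\nu\delta$, the choice $\sigma=n1_I$ proves \eqref{claim}.

Suppose that $\tau>\nu\delta$; then $\delta>0$. We will spread the density over $\nu$ cosets, at a cost independent of $\tau$. Let $t=\tau-\nu\delta$. Let $\Omega$ be the component of $\{|f|>\exp(t)\}$ containing $P$, and $H$ its stabilizer. By the definition of $\tau$, one has $H\neq I$. Let $I_0$ be the largest normal subgroup of $H$ contained in $I$.

The cusps of $\Omega$ remain distinct in $\Omega/I_0$, which is a Galois covering with ramification index $[I:I_0]$. Lemma \ref{split}(ii) gives $\tau\le t+[I:I_0]\delta$, that is, $[I:I_0]\ge\nu$. By Lucchini's theorem \cite[Theorem 2.20]{Is}, a proper cyclic subgroup $I$ of a finite group $H$, with core $I_0$, satisfies $[I:I_0]<[H:I]$. Hence $[H:I]>\nu$.

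By the observation made at the beginning of the proof, an injective path in $\Omega$ between two points of $Hz$ stays above the ball of radius $(\nu+1)\delta$ around $f(z)$. So lemma \ref{generate} applies with $r=(\nu+1)\delta$. Words of length at most $\nu$ in the generators it provides reach at least $\nu$ distinct cosets $h_1I,\dots,h_\nu I$. One has
\[
\dist(z,h_i^{-1}z)=\dist(h_iz,z)\le3\nu\sqrt{(\nu+1)\delta}.
\]
Take $\sigma=\frac n\nu\sum_i1_{Ih_i^{-1}}$, so that $\|\sigma\|^2=n/\nu$. Since $\langle F_z,n1_{Ih_i^{-1}}\rangle=\langle F_{h_i^{-1}z},n1_I\rangle$, we get
\[
|F(z)-\langle F_z,\sigma\rangle|\le3\nu\sqrt{n(\nu+1)\delta\,\sE(F)}.
\]
Combining this with \eqref{spread} yields
\[
\Bigl(F(z)-\int_YF\,d\mu\Bigr)^2\le n\Bigl(18\nu^2(\nu+1)\delta+\frac{\tau+\beta}2\Bigr)\sE(F),
\]
which implies \eqref{claim}.
\end{proof}

\section{Proof of theorem \ref{main}}\label{proofmain}

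Write $\tau_v$ and $\beta_v$ for the quantities attached to a finite place $v$. They vanish unless $v$ divides $d$. One has
\[
\sum_{v\mid\infty}w_v=1\qquad\text{and}\qquad\sum_{v\nmid\infty}w_v\beta_v=2(e+1)L.
\]

Apply \eqref{product} first with $Q=P$. The upper bounds of propositions \ref{arch} and \ref{nonarch} show that the depth is small on average:
\[
\sum_{v\nmid\infty}w_v\tau_v\ll eD^6L.
\]
Now sum \eqref{product} over $Q\in Z(P)$. The lower bounds of the same propositions give
\[
\frac n{k^2}\ll|Z(P)|\,D^2L\Bigl(1+\sum_{v\nmid\infty}w_v(\tau_v+\beta_v)\Bigr)\ll|Z(P)|\,eD^8L^2.
\]
By \eqref{sizeZ} and $n=d/N$, we obtain $|C_G(g)|\ll ke^2ND^8L^2$. As $k\le e$, the theorem is proved. \qed

\section{Passage to the modular group}

We prove theorem \ref{structure}. Call a finite quotient $G=\PSL_2(\Z)/\Gamma$ \emph{admissible} if $\Gamma$ has the Manin--Drinfeld property. Quotients of admissible groups are admissible, by pushing divisors forward, and their levels divide the original level. Let $S$ and $T$ be the images in $G$ of $z\mapsto-1/z$ and $z\mapsto z+1$. They generate $G$, the conjugates of $T$ generate $G$, and $T$ has order $N$. If $G$ is admissible and not abelian, then $S$ is not central, and theorem \ref{main} gives
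\begin{equation}\label{modular}
|C_G(S)|\ll N\,D(G)^8(\log|G|)^2.
\end{equation}

We need some consequences of the classification. For a nonabelian simple group $H$, let $m(H)$ be the largest order of an element. Let $\gamma(H)$ be the minimum of $|H|^{1/2}$ and of the numbers $|C_H(\sigma)|$, for $\sigma\in\Aut H$ with $\sigma^2=1$. One has $\gamma(H)>1$, since a finite group with a fixed-point-free involutory automorphism is abelian. Also $|\Out H|\ll\log|H|$.

\begin{itemize}
\item If $H$ is alternating of degree tending to infinity, or of Lie type of rank tending to infinity, then $\gamma(H)=|H|^{1/2+o(1)}$ and $m(H)=|H|^{o(1)}$.
\item Let $H$ be of a fixed Lie type, with absolute rank $r$ and $s$ positive roots. Normalize $q$ so that $|H|\asymp q^{2s+r}$. Then $\gamma(H)\gg q^s$ and $m(H)\ll q^r$. One has $s>r$ except in type $A_1$.
\item For $H=\PSL_2(\F_q)$, one has $\gamma(H)\ge q-1$ and $m(H)\le q+1$, and $\Out H$ is abelian.
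\end{itemize}
For groups of Lie type, the bounds on $\gamma$ follow from the fact that $\Aut H$ has $O(q^{s+r})$ involutions \cite[Proposition 1.3]{LLS}. For the orders of elements, see \cite{GMPS}. It follows that there is an absolute $\eta>0$ such that
\begin{equation}\label{simple}
\gamma(H)\ge m(H)\,|H|^\eta
\end{equation}
for all sufficiently large $H$ other than the groups $\PSL_2(\F_q)$.

Say that $G$ is \emph{monolithic of type $(H,k)$} if it has a unique minimal normal subgroup, isomorphic to $H^k$ with $H$ simple and nonabelian. Then $G$ embeds in $\Aut H\wr\mathfrak S_k$.

\begin{lemma}\label{mono}
Fix $b\ge1$. Among the admissible monolithic groups of type $(H,k)$ with $|G|\le|H|^{bk}$, all but finitely many have $k=1$ and $H\simeq\PSL_2(\F_q)$.
\end{lemma}

\begin{proof}
Take a sequence of exceptions with $|G|\to\infty$. By Landau's theorem, the elements of $\mathfrak S_k$ have order $\exp(O(\sqrt{k\log k}))$. So the elements of $G/H^k\subset\Out H\wr\mathfrak S_k$ have order $|G|^{o(1)}$. A subgroup of bounded index of $G$ eventually contains the perfect group $H^k$, so its cyclic quotients have order $|G|^{o(1)}$. By theorem \ref{BT}, $D(G)=|G|^{o(1)}$.

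Each factor of $H^k$ stable under $S$ contributes at least $\gamma(H)$ to the centralizer of $S$, and each pair of factors exchanged by $S$ contributes $|H|$. Thus $|C_G(S)|\ge\gamma(H)^k$.

Let $k'$ be the number of orbits of $T$ on the $k$ factors. Some power $T^a$, with $a=|G|^{o(1)}$, lies in $H^k$. Its components along one orbit have the same order, so its order is at most $\min(|H|,m(H)^{k'})$. Hence \eqref{modular} gives
\[
\gamma(H)^k\le|H|^{k\cdot o(1)}\min\bigl(|H|,m(H)^{k'}\bigr).
\]

If $|H|$ were bounded along a subsequence, then $k$ would tend to infinity, which contradicts $\gamma(H)>1$. So $|H|\to\infty$. By \eqref{simple}, $H$ is eventually a group $\PSL_2(\F_q)$. The inequality now forces first $k\le3$, and then $k'=k$. So $T$ stabilizes every factor, and so do its conjugates. These generate $G$, which permutes the factors transitively. Thus $k=1$, a contradiction.
\end{proof}

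\begin{prop}\label{chief}
All but finitely many admissible monolithic groups are of type $(\PSL_2(\F_q),1)$.
\end{prop}

\begin{proof}
We use a theorem of Mar\'oti \cite[Corollary 1.5]{Mar}: for $a\ge5$, a subgroup of $\mathfrak S_k$ with no alternating composition factor of degree $\ge a$ has order at most $a^k$.

Suppose that admissible groups have alternating composition factors of unbounded degree. For each $a\ge5$, choose an admissible $G$ of least order with such a factor of degree $\ge a$. No proper quotient of $G$ has one. So $G$ is monolithic, of type $(\mathfrak A_m,k)$ with $m\ge a$, and its image in $\mathfrak S_k$ has order at most $a^k$. Thus $|G|\le|\mathfrak A_m|^{3k}$. For large $a$ this contradicts lemma \ref{mono}.

So the degrees of the alternating composition factors are less than an absolute constant $a\ge5$. Every admissible monolithic group then satisfies $|G|\le|\Aut H|^ka^k\le|H|^{bk}$ with $b$ absolute, and lemma \ref{mono} applies.
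\end{proof}

\begin{proof}[Proof of theorem \ref{structure}]
We may assume that $G=\bar G\neq1$. The minimal normal subgroups $M_1,\dots,M_t$ of $G$ are nonabelian, and $G$ embeds in the product of the admissible monolithic groups $G/C_G(M_i)$. Call $i$ \emph{exceptional} if $M_i$ is not a group $\PSL_2(\F_q)$.

Let $G_0$ be the intersection of the commutator subgroup of $G$ with the $C_G(M_i)$, for $i$ exceptional. These subgroups have bounded index, by proposition \ref{chief}. As $\PSL_2(\Z)$ has finitely many subgroups of each index, $[G:G_0]$ is bounded.

The group $G_0$ contains the non-exceptional $M_i$. It acts on each of them by inner automorphisms, because $\Out M_i$ is abelian, and it acts faithfully on their product. So $G_0$ is equal to that product. This proves the first assertion.

Now let $|G|\to\infty$. Only boundedly many factors of $G_0$ have order below a given bound, again because $\PSL_2(\Z)$ is finitely generated. This has two consequences. First, $G_0$ has $o(\log|G|)$ factors, so that
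\[
|C_G(S)|\ge\prod_{M_i\subset G_0}\tfrac12|M_i|^{1/3}=|G|^{1/3+o(1)}.
\]
Second, a subgroup of bounded index of $G$ contains all the large factors, whose product is perfect and of bounded index. Its cyclic quotients are thus bounded, and $D(G)=|G|^{o(1)}$ by theorem \ref{BT}. Then \eqref{modular} gives $|G|^{1/3+o(1)}\le N$, which is the second assertion.
\end{proof}

\section{Linear representations and random dessins}

\begin{proof}[Proof of theorem \ref{linear}]
Let $\mathcal G$ be the closure of the image of $\rho$, and $G_k$ its image modulo $\ell^k$. The Hauptmodul of $\Delta_m$ provides a Galois Belyi map with group $G_k$ and $e\le m$. Let $S\in\mathcal G$ be the image of the generator of order $2$. Let $\g=\g^+\oplus\g^-$ be the decomposition into eigenspaces of $S$. For large $k$, $S$ is not central in $G_k$, since $\mathcal G$ is not abelian.

The open subgroups of $\mathcal G$ have finite abelianization, because $\g$ is perfect, and there are finitely many of each index. So $D(G_k)=\ell^{o(k)}$, by theorem \ref{BT}. The centralizer of $S$ in $\mathcal G$ has Lie algebra $\g^+$, so $|C_{G_k}(S)|\gg_\rho\ell^{k\dim\g^+}$. The width $N$ of the cusps is $\ll_\rho\ell^k$, and it is bounded if the parabolic elements have images of finite order.

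Theorem \ref{main} now gives $\dim\g^+\le1$, and $\g^+=0$ if $N$ is bounded. But $\g^+=0$ would make $\g$ abelian. So $N$ is unbounded and $\g^+$ is a line, spanned by an element $h$.

Write $[x,y]=\omega(x,y)h$ for $x,y\in\g^-$. Since $\g$ is perfect, $\omega\ne0$ and $\mathrm{ad}\,h$ is invertible on $\g^-$. The Jacobi identity then gives
\[
\omega(x,y)z+\omega(y,z)x+\omega(z,x)y=0\qquad(x,y,z\in\g^-).
\]
Taking $\omega(x,y)\ne0$, we see that $x$ and $y$ form a basis of $\g^-$.
\end{proof}

For the congruence tower of $\Delta_m$, the algebra $\g$ is $\mathfrak{sl}_2(F\otimes\Q_\ell)$, with $F=\Q(\cos(2\pi/m))$. Unless $m$ is $3$, $4$ or $6$, its dimension exceeds $3$. The principal congruence subgroup of level $\ell^k$ then has a cuspidal divisor of degree $0$ and infinite order, for all large $k$.

\begin{cor}
Let $x_0$ and $x_\infty$ be independent uniform elements of $\mathfrak S_m$. As $m\to\infty$, the probability that the regular dessin which they generate has the Manin--Drinfeld property tends to $0$.
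\end{cor}

\begin{proof}
With probability tending to $1$, the group $G=\langle x_0,x_\infty\rangle$ contains $\mathfrak A_m$ \cite{Di}, and $x_0$ has order greater than $m$ \cite{ET}. With probability as close to $1$ as we wish, if $\epsilon>0$ is small enough, $x_0$ has a cycle of length $a\ge\epsilon m$. Then $g=x_0^a$ is not central and fixes at least $a$ letters. So $|C_G(g)|\ge a!/2\ge|G|^{\epsilon/2}$ for large $m$. On the other hand $e$, $N$ and $D(G)$ are $|G|^{o(1)}$, by Landau's theorem and theorem \ref{BT}. So the inequality of theorem \ref{main} fails.
\end{proof}

\section{Congruence curves and Fermat curves}

We compare \eqref{modular} with three families of normal subgroups of $\PSL_2(\Z)$ which have the Manin--Drinfeld property.

For $\Gamma(p)$, with $p\ge5$ prime, one has $N=p$, $|C_G(S)|=p\pm1$ and $D(G)=p^{o(1)}$. So the exponent of $N$ in theorem \ref{main} is optimal.

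For the Fermat curve of degree $m$, the group $G$ is an extension of $\mathfrak S_3$ by $(\Z/m\Z)^2$. The element $S$ exchanges the two vectors of a basis of $(\Z/m\Z)^2$, and $|C_G(S)|=2m=N$.

Finally, the commutator subgroup of $\PSL_2(\Z)$ uniformizes an elliptic curve, whose origin is the only cusp. Multiplication by $m$ defines a normal subgroup of index $6m^2$ and level $6$, whose cusps are the $m$-torsion points. Here $|C_G(S)|$ is $6$ or $24$. This family shows that the solvable radical has to be removed in theorem \ref{structure}.

In the last two families $D(G)$ is of the order of $m$, and yet $|C_G(S)|$ remains comparable to $N$.

{\it Question}: Does every admissible group satisfy $|C_G(S)|\le N\,|G|^{o(1)}$?

\end{document}
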